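\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\Dt}{\mathcal D}
\newcommand{\Rr}{\mathcal R}
\newcommand{\rr}{\mathfrak r}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Li}{{L^\infty}}
\DeclareMathOperator{\tr}{tr}

\title{Global Regularity of Oldroyd-B Fluids without Stress Diffusion\\ under Shear Transport Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the incompressible Oldroyd-B system without stress diffusion on $\mathbb T^{d-1}\times\mathbb R$, $d=2,3$, with the velocity and the stress advected by a linear shear that is white in time. For every slip parameter and for Sobolev data of arbitrary size, we show that the strong solution is global with high probability once the noise is strong enough. The probability of failure is bounded by a stretched exponential of the noise intensity.

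Since the stress does not diffuse, it is not subject to enhanced dissipation, and in general it stays large however strong the noise is. Instead, the noise makes the velocity gradient almost a simple shear, for which the stretching nonlinearity can be controlled pointwise. The main difficulty is a resonant term at top order. We estimate it without loss of derivatives by applying a stochastic averaging estimate to products of derivatives of the stress.
\end{abstract}

\section{Introduction}
This paper concerns the Oldroyd-B system with shear transport noise,
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&du+\sqrt A\sum_{j=1}^{d-1}y\,\partial_{x_j}u\circ dW^j_t+\nabla dp
 =\bigl(\nu\Delta u-u\cdot\nabla u+\nabla\cdot\tau\bigr)\,dt,\\
&d\tau+\sqrt A\sum_{j=1}^{d-1}y\,\partial_{x_j}\tau\circ dW^j_t
 =\bigl(-u\cdot\nabla\tau-\gamma\tau+\mathcal Q(\tau,\nabla u)+\mu(\nabla u+\nabla u^{\mathsf T})\bigr)\,dt,\\
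&\nabla\cdot u=0,\qquad (u,\tau)|_{t=0}=(u_{\rm in},\tau_{\rm in}).
\end{aligned}\right.
\end{equation}
It is posed for $(x,y)\in\Omega=\mathbb T^{d-1}\times\mathbb R$, where $d\in\{2,3\}$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$. The unknowns are the velocity $u$, the pressure $p$ and the symmetric elastic stress $\tau$. The viscosity $\nu$, the relaxation rate $\gamma$ and the elastic modulus $\mu$ are arbitrary positive constants. With the convention $(\nabla u)_{ij}=\partial_ju_i$, the stretching term is given by
\[
\mathcal Q(\tau,X)=X_a\tau+\tau X_a^{\mathsf T},\qquad X_a=a_+X-a_-X^{\mathsf T},\qquad a_\pm=\frac{1\pm a}2,
\]
where $a\in[-1,1]$ is the slip parameter. The value $a=1$ gives the upper convected model, $a=0$ the corotational model, and $0<|a|<1$ the Johnson--Segalman models. Finally, $W$ is a standard Brownian motion in $\mathbb R^{d-1}$ on a filtered probability space satisfying the usual conditions, and $A>0$ is the noise intensity. The noise describes advection by a rapidly fluctuating Couette flow. By itself it conserves the kinetic energy and every $L^p$ norm of the stress.

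For $A=0$, system \eqref{eq:main} is a basic model of dilute polymer solutions \cite{Oldroyd,RT}. Strong solutions exist locally in time, and globally for small data \cite{GS1,CM,ZFZ} and for certain structured large data \cite{FZ}. Lions and Masmoudi \cite{LM} constructed global weak solutions when $a=0$. In two dimensions, large data give global smooth solutions if a diffusion term is added to the stress equation \cite{CK}; see also \cite{ER}. Without this term, global regularity for large data is a well-known open problem, even for $d=2$ \cite{RT}. The obstruction is that, at high frequencies, $\nabla u$ is a singular integral of $\tau$. The stress thus obeys a transport equation with a nonlocal quadratic source and no smoothing, much like the vorticity of a three-dimensional ideal fluid. For stochastic versions of the system, local strong solutions were obtained in \cite{MM}.

Strong advection is known to prevent singularities in many parabolic equations. For deterministic flows we refer to \cite{KX,BH}. For transport noise, the scaling limit of Galeati \cite{Galeati} led to the results of \cite{FL,FGL}, and recently to Agresti's theorem \cite{Agresti} that the three-dimensional Navier--Stokes equations with a suitable transport noise are globally regular with high probability. Enhanced dissipation by Brownian shear flows was quantified in \cite{CHV}. Kong and Tawri \cite{KT} showed that the noise in \eqref{eq:main} prevents blow-up in the two-dimensional Keller--Segel system, and Zhang \cite{Zhang} showed that a noise of the same type improves the small-data stability of stratified Couette flow.

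In all these works the transported unknowns diffuse, and the flow or the noise strengthens their dissipation. It is therefore natural to ask whether transport noise can regularize the Oldroyd-B system, in which the unknown responsible for the possible singularity has no diffusion. We prove that it can, in two and three dimensions, for all values of the parameters and for data of any size.

\subsection{Main results}
Throughout the paper, $s\ge6$ is an integer, and the initial datum is deterministic and satisfies
\begin{equation}\label{eq:data}
(u_{\rm in},\tau_{\rm in})\in H^s(\Omega),\qquad\nabla\cdot u_{\rm in}=0,\qquad\tau_{\rm in}=\tau_{\rm in}^{\mathsf T}.
\end{equation}
We write $f_0$ for the average of $f$ in $x$, and $f_{\neq}=f-f_0$. The index $h$ stands for the first $d-1$ components. Thus $u=(u_h,u_d)$, and $\tau$ consists of the matrix $\tau_{hh}$, the vector $\tau_{hd}$ and the scalar $\tau_{dd}$.

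\begin{definition}[Local and maximal solutions]\label{def:sol}
Let $T>0$ be a stopping time. An adapted process $(u,\tau)$ on $[0,T)$, with $\nabla\cdot u=0$ and $\tau$ symmetric, is a local strong solution of \eqref{eq:main} if, almost surely,
\[
(u,\tau)\in C([0,T);H^s),\qquad u\in L^2_{\rm loc}([0,T);H^{s+1}),
\]
and the equations hold in the time-integrated Stratonovich sense against Schwartz test functions, taken divergence free for the first equation. It is maximal if $\limsup_{t\uparrow T}\|(u,\tau)(t)\|_{H^3}=\infty$ almost surely on $\{T<\infty\}$.
\end{definition}

The local theory is a routine extension of the deterministic one.

\begin{theorem}[Local existence]\label{thm:local}
Under \eqref{eq:data}, for every $A>0$ system \eqref{eq:main} has a unique maximal strong solution. We denote its lifespan by $T_*^A$.
\end{theorem}

Our main result is the following.

\begin{theorem}[Global existence]\label{thm:global}
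Let $d\in\{2,3\}$, $\nu,\gamma,\mu>0$, $a\in[-1,1]$ and $M\ge1$. There are constants $A_0,C,c>0$, depending only on these parameters, with the following property. If \eqref{eq:data} holds, $\|(u_{\rm in},\tau_{\rm in})\|_{H^5}\le M$ and $A\ge A_0$, then there is an event $G_A$ with
\begin{equation}\label{eq:prob}
\mathbb P(G_A)\ge1-C\exp\bigl(-cA^{1/100}\bigr)
\end{equation}
on which $T_*^A=\infty$ and
\begin{gather}
\sup_{t\ge0}\|(u,\tau)\|_{L^2\cap\Li}^2+\int_0^\infty\|(\nabla u,\tau)\|^2_{L^2\cap\Li}\,dt\le C,
\qquad\|(u_{\neq},\tau_{\neq})(t)\|_{L^2\cap\Li}\le Ce^{-ct},\label{eq:thm1}\\
\int_0^\infty\Bigl(\|u_{\neq}\|_\Li+\|(\nu\partial_yu_h+\tau_{hd})_{\neq}\|_\Li\Bigr)dt\le CA^{-1/80}.\label{eq:thm2}
\end{gather}
If $a=1$, then on $G_A$ we also have, for $2\le p\le\infty$,
\begin{equation}\label{eq:thm3}
\sup_{t\ge0}\Bigl|\,\|\tau_{dd}(t)\|_{L^p}-e^{-\gamma t}\|\tau_{dd}(0)\|_{L^p}\Bigr|\le CA^{-1/80}.
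\end{equation}
Moreover, for each datum satisfying \eqref{eq:data}, almost surely $T_*^A=\infty$ for all but finitely many integers $A$.
\end{theorem}

To our knowledge, this is the first result on global regularity by transport noise for the Oldroyd-B system without stress diffusion, in either dimension. No smallness, symmetry or sign condition is placed on the data. Estimate \eqref{eq:thm3} shows that the mechanism is not a rapid decay into a small-data regime: as $A\to\infty$, the normal stress relaxes at its natural rate $\gamma$. We point out that the noise in \eqref{eq:main} is of pure transport type. We do not treat noise that also stretches the stress, and the theorem says nothing about the case $A=0$. The event $G_A$ may depend on the datum, and the exponents have not been optimized.

The proof takes place in coordinates that move with the noise and has three parts.

First, an averaging estimate shows that a function carried by the noise has little mass, on average in time, at frequencies that are not nearly vertical. It is related to the stochastic averaging lemmas of \cite{LPS}. We prove it with a Fourier multiplier, as is done for deterministic averaging lemmas in \cite{AL,JLT}, combined with the It\^o--Tanaka trick \cite{FGP}. A related correction for the generator of the frequency process is used in \cite{Zhang}.

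Second, we show that the nonzero modes of the velocity have a negligible effect on the transport of the stress. In the moving frame the vertical velocity is multiplied by $\sqrt A\,W_t$. This produces the resonant interaction that is responsible for echoes, and for the use of Gevrey classes, in the theory of inviscid damping \cite{BM}. We handle it in Sobolev spaces by applying the averaging estimate both to the velocity and to the quadratic expression in the stress against which it is tested.

Third, we show that the total shear stress $\nu\partial_yu_h+\tau_{hd}$ is almost independent of $x$, although its two summands need not be. This allows us to adapt two classical tools for one-dimensional shear flows \cite{GS2,NPT,MNP}: a quadratic invariant of the stretching term, and a heat equation for the total shear stress. The estimates are closed by a bootstrap argument. As in \cite{KT}, the almost sure statement then follows from the Borel--Cantelli lemma.

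\medskip
\noindent{\bf Organization of the paper.} Section \ref{sec:prelim} contains the notation and the passage to the moving frame. Theorem \ref{thm:local} is proved in Section \ref{sec:local} and Theorem \ref{thm:global} in Section \ref{sec:global}. There we establish the averaging estimate in Section \ref{sec:avg}, treat the nonzero modes in Section \ref{sec:nonzero}, bound the stress pointwise in Section \ref{sec:pointwise}, and close the bootstrap in Section \ref{sec:boot}.

\section{Preliminary results}\label{sec:prelim}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the real inner product of $L^2(\Omega)$, and $\|f\|_m^2=\sum_{|\alpha|\le m}\|\partial^\alpha f\|^2$. The unitary Fourier transform of $f$ is $\hat f(\xi)$, where $\xi=(k,\eta)\in\mathbb Z^{d-1}\times\mathbb R$. The symbol $\int d\xi$ means $\sum_k\int d\eta$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Fourier multipliers are denoted by their symbols. In the proofs, $C$ and $c$ are positive constants depending only on $d,\nu,\gamma,\mu,a$.

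Since $d\le3$, we have $H^1\subset L^4$ and $\|f\|_\Li\le C\|\hat f\|_{L^1}\le C\|f\|_2$. We use the classical Moser inequality \cite[Chapter 13, \S3]{Taylor}, which passes from $\mathbb R^d$ to $\Omega$ by a partition of unity:
\begin{equation}\label{eq:moser}
\|\partial^\alpha f\,\partial^\beta g\|\le C_m\bigl(\|f\|_\Li\|g\|_m+\|f\|_m\|g\|_\Li\bigr),\qquad|\alpha|+|\beta|\le m.
\end{equation}
Applied to $\nabla X$ and $\nabla f$, it gives
\begin{equation}\label{eq:comm}
\|[\partial^\alpha,X\cdot\nabla]f\|_{m-|\alpha|}\le C_m\bigl(\|\nabla X\|_\Li\|f\|_m+\|X\|_m\|\nabla f\|_\Li\bigr),\qquad|\alpha|\le m.
\end{equation}

\subsection{The system in the moving frame}
Set $\eps=A^{-1/2}$ and $B_t=W_t/\eps$, and define
\[
v(t,x,y)=u(t,x+yB_t,y),\qquad\sigma(t,x,y)=\tau(t,x+yB_t,y).
\]
This change of variables preserves all $L^p$ norms and commutes with averaging in $x$. It turns the gradient into $D=(\nabla_x,D_d)$, where $D_d=\partial_y-B_t\cdot\nabla_x$. The symbol of $D$ is $i\zeta$, with
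\[
\zeta=\zeta(t,\xi)=(k,\eta-k\cdot B_t).
\]
Note that $\|f_{\neq}\|_m\le\|Df_{\neq}\|_m$. Since $D\cdot v=0$ and $v\in L^2$, the component $v_d$ has zero average in $x$. We have $v\cdot D=U\cdot\nabla$ for the divergence-free field
\begin{equation}\label{eq:U}
U=v_0+V,\qquad V=v_{\neq}-v_d\,(B_t,0),
\end{equation}
and we write $\Dt=\partial_t+U\cdot\nabla$. The field $v_0$ is horizontal and depends only on $(t,y)$.

To eliminate the pressure we use an orthonormal basis $\omega_1(\xi),\dots,\omega_{d-1}(\xi)$ of $\xi^\perp$, as in \cite[Section 2]{Zhang}. For $k=0$ it is the standard horizontal basis. For $k\ne0$ it is
\[
\omega_1(\xi)=\frac1{|\xi|}\Bigl(-\eta\frac k{|k|},\,|k|\Bigr),\qquad\text{and, if $d=3$,}\quad\omega_2(\xi)=\frac{(-k_2,k_1,0)}{|k|}.
\]
We expand $\hat v(t,\xi)=\sum_jw_j(t,\xi)\,\omega_j(\zeta)$, so that $|\hat v|=|w|$.

\begin{lemma}\label{lem:frame}
An adapted process with the regularity of Definition \ref{def:sol} solves \eqref{eq:main} if and only if it takes the initial datum and, almost surely,
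\begin{align}
\partial_tw_j+\nu|\zeta|^2w_j&=i\,\omega_j(\zeta)\cdot\bigl(\hat\sigma-\widehat{v\otimes v}\bigr)\zeta,\qquad1\le j\le d-1,\label{eq:w}\\
\Dt\sigma+\gamma\sigma&=\mathcal Q(\sigma,Dv)+\mu(Dv+Dv^{\mathsf T}).\label{eq:sigma}
\end{align}
\end{lemma}

\begin{proof}
In Fourier variables, $y\partial_{x_l}$ acts as $-k_l\partial_\eta$. For $k\ne0$ the vectors $\omega_j$ are smooth in $\eta$ with bounded derivatives, and $\partial_\eta\omega_j(\xi)$ is parallel to $\xi$. Hence the coefficient $\tilde w_j=\omega_j(\xi)\cdot\hat u$ of a divergence-free field satisfies $\omega_j\cdot k_l\partial_\eta\hat u=k_l\partial_\eta\tilde w_j$. The first equation of \eqref{eq:main} is therefore equivalent to
\[
d\tilde w_j-\partial_\eta\tilde w_j\circ d(k\cdot B_t)=\Bigl(-\nu|\xi|^2\tilde w_j+i\,\omega_j(\xi)\cdot(\hat\tau-\widehat{u\otimes u})\xi\Bigr)dt,
\]
and the noise acts on $\hat\tau$ in the same way. For each $k$, the It\^o--Wentzell formula for distribution-valued processes \cite{Krylov} shows that the translation $\eta\mapsto\eta-k\cdot B_t$ removes the noise term and that the inverse translation restores it. Since $w_j(t,\xi)=\tilde w_j(t,\zeta)$ and $\hat\sigma(t,\xi)=\hat\tau(t,\zeta)$, the lemma follows.
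\end{proof}

The field $v$ is not differentiable in time, but $|\hat v|^2$ is absolutely continuous. By \eqref{eq:w},
\begin{equation}\label{eq:venergy}
\tfrac12\partial_t|\hat v|^2+\nu|\zeta|^2|\hat v|^2=\operatorname{Re}\Bigl(\overline{\hat v}\cdot i\bigl(\hat\sigma-\widehat{v\otimes v}\bigr)\zeta\Bigr).
\end{equation}
Thus $v$ satisfies the same $H^m$ energy identities as a solution of $\partial_tv=\nu D\cdot Dv+D\cdot\sigma-v\cdot Dv$.

For $k\ne0$ we set
\[
z=\frac{\eta-k\cdot B_t}{|k|},\qquad\rho=\frac{|k|}{|\zeta|}=\frac1{\langle z\rangle}.
\]
All multipliers defined in terms of $z$ are extended by zero to $k=0$. For fixed $\xi$, the process $z$ is a one-dimensional Brownian motion with quadratic variation $t/\eps^2$. The formulas for $\omega_j$ give
\begin{equation}\label{eq:vd}
|\hat v_d|\le\rho\,|\hat v|.
\end{equation}

\section{Local-in-time existence}\label{sec:local}
\begin{proof}[Proof of Theorem \ref{thm:local}]
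By Lemma \ref{lem:frame}, it suffices to solve \eqref{eq:w}--\eqref{eq:sigma} for a fixed continuous path $B$. On a bounded time interval, $|\zeta|$ is comparable to $|\xi|$. Below, $c_B$ and $C_B$ may depend on $s$ and on the supremum of $|B|$ over this interval.

Truncate the datum and the nonlinear terms to the frequencies $|\xi|\le n$. This gives an ordinary differential equation for $(w,\sigma)$ in $L^2$, which preserves the reality of $(v,\sigma)$ and the symmetry of $\sigma$. By \eqref{eq:venergy}, \eqref{eq:moser}, \eqref{eq:comm} and Young's inequality, its solutions satisfy
\begin{equation}\label{eq:localenergy}
\frac d{dt}\|(v,\sigma)\|_m^2+c_B\|\nabla v\|_m^2\le C_B\bigl(1+\|(v,\sigma)\|_3^2\bigr)\|(v,\sigma)\|_m^2,\qquad3\le m\le s.
\end{equation}
They are therefore bounded in $L^\infty_tH^s$, with $v$ bounded in $L^2_tH^{s+1}$, on an interval whose length depends only on $C_B$ and on the $H^3$ norm of the datum.

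Since $H^3\subset W^{1,\infty}$, the $L^2$ energy estimate for the difference $Z$ of two solutions $(v^j,\sigma^j)$ of \eqref{eq:w}--\eqref{eq:sigma} reads
\[
\frac d{dt}\|Z\|^2\le C_B\Bigl(1+\sum_{j=1,2}\|(v^j,\sigma^j)\|_3^2\Bigr)\|Z\|^2 .
\]
This proves uniqueness. For two approximations the same estimate holds up to a truncation error that tends to zero, so the approximations converge in $C_tL^2$ to a solution. We have $\langle\xi\rangle^{s+1}w\in L^2_{t,\xi}$ and $\langle\xi\rangle^{s-1}\partial_tw\in L^2_{t,\xi}$, whence $v\in C_tH^s$. The stress solves a transport equation with velocity in $L^2_tH^{s+1}$ and source in $L^2_tH^s$, whence $\sigma\in C_tH^s$; see \cite[Chapter 3]{BCD}.

By \eqref{eq:localenergy}, the construction can be repeated as long as the $H^3$ norm stays bounded. This yields a maximal solution. Its restriction to $[0,t]$ is a measurable function of $B|_{[0,t]}$, so it is adapted and its lifespan is a stopping time.
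\end{proof}

\section{Global-in-time existence}\label{sec:global}
We use the parameters
\begin{equation}\label{eq:param}
L=\eps^{-1/50}=A^{1/100},\qquad\delta=L^5\eps^{1/8}=A^{-1/80}.
\end{equation}
The intensity $A$ is always assumed large. In particular, $\eps\le1/9$, $|\log\eps|^2\le L$ and $L\eps^{1/4}\le1/2$.

\subsection{A stochastic averaging estimate}\label{sec:avg}
Fix an even function $\chi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. For $3\le\lambda\le1/\eps$, let $\ell=\log\lambda$ and
\[
\phi(z)=\chi(z/\lambda)\int_0^z\operatorname{arsinh}r\,dr,\qquad m_\lambda(t,\xi)=\frac{\phi(z)}{\lambda\ell}.
\]
Then $\phi''=\langle z\rangle^{-1}$ on $[-\lambda,\lambda]$, and $|\phi''|\le C\ell/\lambda$ elsewhere. We obtain
\begin{equation}\label{eq:phi}
|\phi|\le C\lambda\ell,\qquad|\phi'|\le C\ell,\qquad\langle z\rangle^{-1}\le\phi''(z)+\frac{C\ell}\lambda\mathbf 1_{|z|\ge\lambda}.
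\end{equation}

\begin{proposition}\label{prop:avg}
Let $T$ be a bounded stopping time, let $R>0$ be a constant, and let $3\le\lambda\le1/\eps$. Let $f$ be a continuous adapted $L^2$-valued process with $\|f(t)\|\le R$ on $[0,T]$. Assume that, almost surely, $|\hat f|^2$ is absolutely continuous in $t$ for almost every $\xi$, and $\int_0^T\!\int|\partial_t|\hat f|^2|\,d\xi\,dt<\infty$. Then, with probability at least $1-e^{-L}$,
\begin{equation}\label{eq:avg}
\int_0^T\|\rho^{1/2}f\|^2dt\le CL^2\biggl(\frac1\lambda\int_0^T\|\mathbf 1_{|z|\ge\lambda}f\|^2dt+\eps^2\lambda R^2+\eps^2\lambda\int_0^T\Bigl|\int m_\lambda\,\partial_t|\hat f|^2d\xi\Bigr|\,dt\biggr).
\end{equation}
\end{proposition}

\begin{proof}
Denote the left side of \eqref{eq:avg} by $Y$, and set $Z=\int_0^T\|\mathbf 1_{|z|\ge\lambda}f\|^2dt$. Both are finite. Apply It\^o's formula to $\phi(z)|\hat f|^2$ for fixed $\xi$ with $k\neq0$, and integrate in $\xi$. This gives
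\begin{equation}\label{eq:ito}
\int_0^T\!\!\int\phi''(z)|\hat f|^2d\xi\,dt=2\eps^2\Bigl[\int\phi(z)|\hat f|^2d\xi\Bigr]_0^T-2\eps^2\int_0^T\!\!\int\phi(z)\,\partial_t|\hat f|^2d\xi\,dt+2\eps N_T,
\end{equation}
where
\[
N_t=\int_0^{t\wedge T}\Bigl(\int\phi'(z)|\hat f|^2\frac k{|k|}\,d\xi\Bigr)\cdot dW.
\]
The stochastic Fubini theorem \cite{Veraar} requires $\int(\int_0^T|\phi'|^2|\hat f|^4dt)^{1/2}d\xi<\infty$ almost surely. This holds because our assumptions imply $\int\sup_{t\le T}|\hat f|^2d\xi<\infty$.

Since $1\le2\lambda\rho+\mathbf 1_{|z|\ge\lambda}$ for $k\ne0$, the quadratic variation of $N$ satisfies
\[
[N]_T\le C\ell^2R^2\int_0^T\|f_{\neq}\|^2dt\le C_1\ell^2R^2(\lambda Y+Z).
\]
For any constant $\beta>0$, the process $\exp(\beta N-\beta^2[N]/2)$ is a supermartingale. Hence $N_T\le\beta[N]_T/2+L/\beta$ with probability at least $1-e^{-L}$. With $\beta=(2C_1\eps\lambda\ell^2R^2)^{-1}$, this gives
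\[
2\eps N_T\le\frac Y2+\frac Z{2\lambda}+4C_1\eps^2\lambda\ell^2LR^2.
\]
We insert this bound and \eqref{eq:phi} in \eqref{eq:ito}, absorb $Y/2$, and use $\ell^2\le L$.
\end{proof}

The next lemma shows that, for $\lambda=1/\eps$, the nonlinear transport costs no derivative of $f$ in the last term of \eqref{eq:avg}.

\begin{lemma}\label{lem:comm}
For every real-valued $f\in H^1$,
\[
|\langle m_{1/\eps}f,\,U\cdot\nabla f\rangle|\le C(1+|W_t|)\bigl(\|v\|_3+\eps^{-1}\|v_d\|_3\bigr)\|f\|^2.
\]
\end{lemma}

\begin{proof}
Let $\lambda=1/\eps$. We have $m_\lambda=\mathsf m(p(\xi))$, where $p(\xi)=(k,\eps\zeta_d)=(k,\eps\eta-k\cdot W_t)$ is linear in $\xi$ and
\[
\mathsf m(p)=\frac1{\lambda\ell}\,\phi\Bigl(\frac{\lambda p_d}{|p_h|}\Bigr)\quad\text{if }p_h\ne0,\qquad\mathsf m(p)=0\quad\text{if }p_h=0.
\]
The function $\mathsf m$ is supported in $\{|p_d|\le2|p_h|\}$ and is smooth on $\mathbb R^d\setminus\{0\}$. By \eqref{eq:phi}, $|\mathsf m|\le C$ and $|\nabla\mathsf m(p)|\le C/|p|$. Considering separately the cases $|p-p'|\ge|p'|/2$ and $|p-p'|<|p'|/2$, we find
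\[
|\mathsf m(p)-\mathsf m(p')|\,|p'|\le C|p-p'|.
\]
The operator $U\cdot\nabla=v\cdot D$ is skew-symmetric, so $2\langle m_\lambda f,U\cdot\nabla f\rangle=\langle[m_\lambda,v\cdot D]f,f\rangle$. Up to a constant, the Fourier kernel of this commutator is $(\mathsf m(p(\xi))-\mathsf m(p(\xi')))\,\hat v(\xi-\xi')\cdot\zeta(\xi')$. Since
\[
|\hat v(\xi-\xi')\cdot\zeta(\xi')|\le\bigl(|\hat v_h|+\eps^{-1}|\hat v_d|\bigr)(\xi-\xi')\,|p(\xi')|,
\]
the kernel is bounded by $C(1+|W_t|)\,|\xi-\xi'|\,(|\hat v_h|+\eps^{-1}|\hat v_d|)(\xi-\xi')$. Young's convolution inequality completes the proof.
\end{proof}

\subsection{Estimates for the nonzero modes}\label{sec:nonzero}
Consider the maximal solution for a datum as in Theorem \ref{thm:global}. Set
\[
\mathcal E_m(t)=\sup_{r\le t}\|(v,\sigma)(r)\|_m^2+\int_0^t\bigl(\|Dv\|_m^2+\|\sigma\|_m^2\bigr)dr.
\]
For a constant $K>M$, to be chosen later, define the stopping times
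\begin{equation}\label{eq:theta}
\theta=T_*^A\wedge\inf\bigl\{t<T_*^A:\ \mathcal E_5(t)\ge K^2\ \text{ or }\ |W_t|\ge L+t\bigr\},\qquad\theta_L=\theta\wedge L.
\end{equation}
By maximality, $\theta<T_*^A$ whenever $\theta<\infty$. In particular $\theta_L<T_*^A$. On $[0,\theta_L]$ we have $|B_t|\le2L/\eps$. We write $C_K$ for deterministic constants that may also depend on $K$, but not on $A$.

We first show that the nonzero modes decay exponentially, whatever the noise does.

\begin{lemma}\label{lem:decay}
For $t<\theta$ we have $\|(v_{\neq},\sigma_{\neq})(t)\|_4\le C_Ke^{-ct}$. Consequently,
\begin{equation}\label{eq:late}
\int_{\theta_L}^\theta\bigl(1+|B_t|+\|Dv\|_5\bigr)\|(v_{\neq},\sigma_{\neq})\|_4\,dt\le C_K\delta.
\end{equation}
\end{lemma}

\begin{proof}
Let $E_{\neq}=2\mu\|v_{\neq}\|^2+\|\sigma_{\neq}\|^2$. The linear coupling terms in \eqref{eq:venergy} and \eqref{eq:sigma} cancel, and $\langle U\cdot\nabla f,f_{\neq}\rangle=\langle v_d\partial_yf_0,f_{\neq}\rangle$. Therefore
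\[
\tfrac12E_{\neq}'+2\mu\nu\|Dv_{\neq}\|^2+\gamma\|\sigma_{\neq}\|^2
=\langle\mathcal Q(\sigma,Dv)_{\neq},\sigma_{\neq}\rangle-2\mu\langle v_d\partial_yv_0,v_{\neq}\rangle-\langle v_d\partial_y\sigma_0,\sigma_{\neq}\rangle.
\]
We have $\|\mathcal Q(\sigma,Dv)_{\neq}\|\le C(\|\sigma\|_\Li\|Dv_{\neq}\|+\|Dv\|_\Li\|\sigma_{\neq}\|)$ and $\|v_d\|\le\|v_{\neq}\|\le\|Dv_{\neq}\|$. By Young's inequality,
\[
E_{\neq}'+cE_{\neq}\le C\bigl(\|Dv\|_2^2+\|\sigma\|_3^2\bigr)E_{\neq}.
\]
The coefficient on the right has integral at most $CK^2$, so $E_{\neq}\le C_Ke^{-ct}$. Interpolation with the $H^5$ bound gives the first claim. For $L\le t<\theta$ we have $|B_t|\le2t/\eps$. The left side of \eqref{eq:late} is thus at most $C_K\eps^{-1}e^{-cL/2}\le C_K\delta$.
\end{proof}

We now define the event $G_A$. Let $G^0$ be the event that $|W_t|<L+t$ for all $t\ge0$ and that
\begin{equation}\label{eq:holder}
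|W_t-W_r|\le L\sqrt\eps\qquad\text{whenever }0\le r\le t\le L\text{ and }t-r\le\eps.
\end{equation}
A real Brownian motion reaches the line $b+b't$, where $b,b'>0$, with probability $e^{-2bb'}$. By the reflection principle and a union bound, \eqref{eq:holder} fails with probability at most $CL\eps^{-1}e^{-cL^2}$. Hence $\mathbb P(G^0)\ge1-Ce^{-cL}$.

In the next two proofs, Proposition \ref{prop:avg} is applied a fixed finite number of times, always with $T=\theta_L$ and with a deterministic $R$. We let $G_A$ be the intersection of $G^0$ with the resulting events, so that \eqref{eq:prob} holds. All the estimates below are asserted on $G_A$. We call a function $\rr\ge0$ on $[0,\theta)$ \emph{negligible} if
\[
\int_0^\theta\rr(t)\,dt\le C_K\delta.
\]

\begin{lemma}[The velocity]\label{lem:vel}
We have
\begin{gather}
\int_0^{\theta_L}\|\rho^{1/2}v\|_5^2\,dt\le C_KL^2\eps^{3/2},\qquad\int_0^{\theta_L}\|v_{\neq}\|_5^2\,dt\le C_KL^2\eps,\qquad\int_0^{\theta_L}\|V\|_5^2\,dt\le C_KL^4\eps^{-1/2},\label{eq:vel1}\\
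\int_0^{\theta_L}\!\!\int\rho\,\langle\xi\rangle^{-4}d\xi\,dt\le CL^3\eps,\qquad\int_0^{\theta_L}\|v_d\|_3\,dt\le C_KL^{5/2}\eps^{5/4}.\label{eq:vel2}
\end{gather}
The functions $(1+\|Dv\|_5)\|v_{\neq}\|_4$, $|B_t|\,\|v_d\|_3$ and $\|V\|_3$ are negligible.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:avg} with $\hat f=\langle\xi\rangle^5\widehat{v_{\neq}}$, $R=CK$ and $\lambda=\eps^{-1/2}$. Since $|z|\le|\zeta|$,
\begin{equation}\label{eq:high}
\int_0^{\theta_L}\|\mathbf 1_{|z|\ge\lambda}f\|^2dt\le C\lambda^{-2}K^2.
\end{equation}
Moreover, $\|(v\otimes v)_{\neq}\|_5\le CK\|v_{\neq}\|_5\le CK\|Dv\|_5$. Hence \eqref{eq:venergy} gives
\[
\int_0^{\theta_L}\!\!\int\bigl|\partial_t|\hat f|^2\bigr|\,d\xi\,dt\le C_K\int_0^{\theta_L}\bigl(\|Dv\|_5^2+\|\sigma\|_5^2\bigr)dt\le C_K.
\]
The right side of \eqref{eq:avg} is at most $C_KL^2(\lambda^{-3}+\eps^2\lambda)$, which proves the first bound in \eqref{eq:vel1}. The second follows from the first, from \eqref{eq:high} and from $1\le2\lambda\rho+\mathbf 1_{|z|\ge\lambda}$. The third follows from the first two, \eqref{eq:U}, \eqref{eq:vd} and $|B_t|\le2L/\eps$.

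The first bound in \eqref{eq:vel2} is Proposition \ref{prop:avg} for the time-independent function $\hat f=\langle\xi\rangle^{-2}$, with $\lambda=1/\eps$. When $\eta$ varies by at most $1$, both $\rho$ and $\langle\xi\rangle$ change by a bounded factor. Thus $\sup_\xi\rho\langle\xi\rangle^{-4}\le C\int\rho\langle\xi\rangle^{-4}d\xi$, and \eqref{eq:vd} yields
\[
\|v_d\|_3\le C\Bigl(\int\rho\,\langle\xi\rangle^{-4}d\xi\Bigr)^{1/2}\|\rho^{1/2}v\|_5.
\]
The Cauchy--Schwarz inequality in time gives the second bound in \eqref{eq:vel2}.

Finally, the integrals over $[0,\theta_L]$ of $(1+\|Dv\|_5)\|v_{\neq}\|_4$ and $|B_t|\|v_d\|_3$ are at most $C_KL^{3/2}\eps^{1/2}$ and $C_KL^{7/2}\eps^{1/4}$, respectively. The remaining times are covered by \eqref{eq:late}. The claim for $\|V\|_3$ follows from \eqref{eq:U}.
\end{proof}

The field $V$ is small in $L^1_tH^3$, but our bound for it in $H^5$ grows with $A$. The next lemma compensates for this loss of two derivatives.

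\begin{lemma}[The resonant term]\label{lem:res}
For $|\alpha|\le5$, the function $|\langle[\partial^\alpha,v_dB_t\cdot\nabla_x]\sigma,\partial^\alpha\sigma\rangle|$ is negligible.
\end{lemma}

\begin{proof}
By the Leibniz rule it suffices to estimate
\[
I=|B_t|\,\Bigl|\int_\Omega\partial^\beta v_d\,F\Bigr|,\qquad F=\partial_{x_j}\partial^{\alpha-\beta}\sigma:\partial^\alpha\sigma,\qquad0\ne\beta\le\alpha,\quad1\le j\le d-1.
\]
If $|\beta|\le3$, the Sobolev embeddings give $\|\partial^\beta v_d\,\partial_{x_j}\partial^{\alpha-\beta}\sigma\|\le C\|v_d\|_3\|\sigma\|_5$. Then $I$ is negligible by Lemma \ref{lem:vel}.

Let $|\beta|\ge4$. The first factor of $F$ now contains at most two derivatives, one of them in $x$. Therefore
\begin{equation}\label{eq:F}
\|F\|\le C\|\sigma_{\neq}\|_4\|\sigma\|_5\le CK^2,
\end{equation}
and \eqref{eq:late} gives $\int_{\theta_L}^\theta I\,dt\le C_K\delta$.

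On $[0,\theta_L]$ we use the fact that $F$ itself satisfies a transport equation. For $|\alpha'|\le5$ we have $\Dt\partial^{\alpha'}\sigma=\partial^{\alpha'}\Dt\sigma-[\partial^{\alpha'},U\cdot\nabla]\sigma$. By \eqref{eq:sigma}, \eqref{eq:moser} and \eqref{eq:comm},
\[
\|\Dt\partial^{\alpha'}\sigma\|_{5-|\alpha'|}\le C_K\bigl(1+\|Dv\|_5+\|V\|_5\bigr).
\]
For $|\alpha'|\le2$ this also bounds the $\Li$ norm. Since $\Dt$ obeys the product rule, we obtain
\[
\|\Dt F\|\le C_K\bigl(1+\|Dv\|_5+\|V\|_5\bigr).
\]
Because $s\ge6$, we have $F\in C_tH^1$ and $\partial_tF\in L^2_tL^2$ on $[0,\theta_L]$. Thus Proposition \ref{prop:avg} applies to $F$, with $\lambda=1/\eps$ and with $R$ given by \eqref{eq:F}. By Lemma \ref{lem:comm},
\[
\Bigl|\int m_\lambda\,\partial_t|\hat F|^2d\xi\Bigr|=2\bigl|\langle m_\lambda F,\Dt F-U\cdot\nabla F\rangle\bigr|\le C_K\bigl(L+\|Dv\|_5+\|V\|_5+L\eps^{-1}\|v_d\|_3\bigr).
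\]
By \eqref{eq:vel1} and \eqref{eq:vel2}, the integral of the right side over $[0,\theta_L]$ is at most $C_KL^3\eps^{-1/4}$. Hence \eqref{eq:avg} gives
\[
\int_0^{\theta_L}\|\rho^{1/2}F\|^2dt\le C_KL^2\bigl(\eps L+\eps+\eps L^3\eps^{-1/4}\bigr)\le C_KL^5\eps^{3/4}.
\]
We now share the factor $\rho$ in \eqref{eq:vd} between $v$ and $F$:
\[
\int_0^{\theta_L}I\,dt\le\frac{2L}\eps\int_0^{\theta_L}\|\rho^{1/2}v\|_5\|\rho^{1/2}F\|\,dt\le C_K\,\frac L\eps\cdot L\eps^{3/4}\cdot L^{5/2}\eps^{3/8}\le C_K\delta.\qedhere
\]
\end{proof}

We next introduce the shear rate, the elastic shear stress and the total shear stress,
\[
g=D_dv_h,\qquad q=\sigma_{hd},\qquad\Sigma=\nu g+q.
\]
All three take values in $\mathbb R^{d-1}$.

\begin{lemma}[The total shear stress]\label{lem:total}
The function $\|\Sigma_{\neq}\|_\Li$ is negligible.
\end{lemma}

\begin{proof}
Since $\|\Sigma_{\neq}\|_\Li\le C(1+|B_t|)\|(v_{\neq},\sigma_{\neq})\|_3$, the times $t\ge\theta_L$ are covered by \eqref{eq:late}. It remains to bound the integral of $|\hat\Sigma|$ over $\{t\le\theta_L,\ k\ne0\}$. We split this set into the part $S$ where $t\ge\eps$ and $|z|\ge\eps^{-3/4}$, and its complement $S'$. By \eqref{eq:vel2},
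\[
\iint_{S'}\langle\xi\rangle^{-4}d\xi\,dt\le C\eps+2\eps^{-3/4}\int_0^{\theta_L}\!\!\int\rho\,\langle\xi\rangle^{-4}d\xi\,dt\le CL^3\eps^{1/4}.
\]
As $\int_0^\theta\|\Sigma\|_2^2\,dt\le C_K$, the Cauchy--Schwarz inequality gives $\iint_{S'}|\hat\Sigma|\le C_KL^{3/2}\eps^{1/8}\le C_K\delta$.

Now fix $(t,\xi)\in S$ and let $n=\zeta/|\zeta|$. Write \eqref{eq:w} as
\[
\partial_tw+\nu|\zeta|^2w=|\zeta|(b-\tilde b),\qquad b_j=i\,\omega_j(\zeta)\cdot\hat\sigma n,\qquad\tilde b_j=i\,\omega_j(\zeta)\cdot\widehat{v\otimes v}\,n.
\]
Then
\begin{equation}\label{eq:vector}
\sum_j(\nu|\zeta|w_j-b_j)\,\omega_j(\zeta)=\nu|\zeta|\hat v-i(I-n\otimes n)\hat\sigma n.
\end{equation}
Let $\varsigma$ be the sign of $z$, and let $e_d$ be the vertical unit vector. We have $|n-\varsigma e_d|\le C\rho$ and $\bigl||\zeta|-\varsigma\zeta_d\bigr|\le\rho|\zeta|$. So the horizontal part of \eqref{eq:vector} equals $\varsigma(\nu\zeta_d\hat v_h-i\hat q)=-i\varsigma\hat\Sigma$, up to an error at most $C\rho(|\zeta||\hat v|+|\hat\sigma|)$. Hence
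\begin{equation}\label{eq:Sigmahat}
|\hat\Sigma|\le\bigl|\nu|\zeta|w-b\bigr|+C\eps^{3/4}\bigl(|\zeta||\hat v|+|\hat\sigma|\bigr).
\end{equation}

Set $J=\exp(-\nu\int_{t-\eps}^t|\zeta|^2)$ and $\mathsf k(r)=\nu|\zeta(r)|^2\exp(-\nu\int_r^t|\zeta|^2)$, so that $\int_{t-\eps}^t\mathsf k=1-J$. Duhamel's formula on $[t-\eps,t]$ gives
\begin{equation}\label{eq:duhamel}
\nu|\zeta(t)|w(t)-b(t)=J\bigl(\nu|\zeta(t)|w(t-\eps)-b(t)\bigr)+\int_{t-\eps}^t\mathsf k(r)\Bigl(\frac{|\zeta(t)|}{|\zeta(r)|}(b-\tilde b)(r)-b(t)\Bigr)dr.
\end{equation}
For $r\in[t-\eps,t]$, the bound \eqref{eq:holder} and the definition of $S$ imply
\[
|\zeta(r)-\zeta(t)|\le|k|L\eps^{-1/2}\le L\eps^{1/4}|\zeta(t)|\le\tfrac12|\zeta(t)|.
\]
This has three consequences. First, since $|\zeta(t)|\ge\eps^{-3/4}$,
\[
J\,(1+|\zeta(t)|)\le C\bigl(\eps|\zeta(t)|^2\bigr)^{-2}|\zeta(t)|\le C\eps^{1/4}.
\]
Second, $n$ and $\omega_j(\zeta)$ vary by at most $CL\eps^{1/4}$ on $[t-\eps,t]$, so
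\[
\Bigl|\frac{|\zeta(t)|}{|\zeta(r)|}b(r)-b(t)\Bigr|\le CL\eps^{1/4}|\hat\sigma(t)|+C\int_{t-\eps}^t|\partial_t\hat\sigma|.
\]
Third, $\mathsf k(r)\le C|\zeta(t)|^2e^{-c|\zeta(t)|^2(t-r)}$, so that $\int_{t-\eps}^t\mathsf k|\tilde b|\le C\mathcal M[\widehat{v\otimes v}](t)$. Here $\mathcal M$ is the Hardy--Littlewood maximal operator in time, acting on functions extended by zero outside $[0,\theta_L]$. Inserting these bounds in \eqref{eq:duhamel} and \eqref{eq:Sigmahat}, we obtain on $S$
\[
|\hat\Sigma(t)|\le CL\eps^{1/4}\bigl(|\hat v(t-\eps)|+|\zeta(t)||\hat v(t)|+|\hat\sigma(t)|\bigr)+C\eps\,\mathcal M[\partial_t\hat\sigma](t)+C\mathcal M[\widehat{v\otimes v}](t).
\]

By \eqref{eq:sigma} and \eqref{eq:vel1}, the norms of $\partial_t\sigma$ and $(v\otimes v)_{\neq}$ in $L^2(0,\theta_L;H^2)$ are at most $C_KL^2\eps^{-1/4}$ and $C_KL\eps^{1/2}$, respectively. Since $\mathcal M$ is bounded on $L^2(\mathbb R)$, it follows that $\|\langle\xi\rangle^2\hat\Sigma\|_{L^2(S)}\le C_KL^2\eps^{1/4}$. By the Cauchy--Schwarz inequality, $\iint_S|\hat\Sigma|\le C_KL^{5/2}\eps^{1/4}\le C_K\delta$.
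\end{proof}

\subsection{Pointwise bounds for the stress}\label{sec:pointwise}
We now derive bounds that do not depend on $K$. We write $C_*$ for constants that depend only on $d,\nu,\gamma,\mu,a$ and $M$, and $\rr$ for negligible functions that may change from line to line. Only finitely many such functions occur. We take $A\ge A_0(K)$ so large that each of them has integral at most $1$.

We shall use the following consequence of integration along the flow of $U$. If $f\ge0$ satisfies $\Dt f+\gamma f\le p_1(t)f+p_2(t)$ with $p_1,p_2\ge0$, then
\begin{equation}\label{eq:char}
\sup_{t<\theta}\|f\|_\Li+\int_0^\theta\|f\|_\Li\,dt\le C\exp\Bigl(\int_0^\theta p_1\Bigr)\Bigl(\|f(0)\|_\Li+\int_0^\theta p_2\Bigr).
\end{equation}

\begin{proposition}\label{prop:pointwise}
The function $\Lambda=\|\sigma\|_\Li+\|\Sigma_0\|_\Li$ satisfies
\begin{equation}\label{eq:Lambda}
\int_0^\theta\Lambda^2dt\le C_*,\qquad\|\partial_yv_0\|_\Li\le C\Lambda,\qquad\|Dv\|_\Li\le C\Lambda+\rr.
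\end{equation}
\end{proposition}

\begin{proof}
We write $\Rr$ for any term with $\|\Rr\|_{L^2\cap\Li}\le C_K\|v_{\neq}\|_4$. This norm is negligible by Lemma \ref{lem:vel}. Since $D_dv_d=-\nabla_x\cdot v_h$, every entry of $Dv$ other than those of $g$ is a sum of $x$-derivatives of $v$. Hence
\begin{equation}\label{eq:Dv}
Dv=(g,0)\otimes e_d+\Rr,\qquad\nu g=\Sigma_0+\Sigma_{\neq}-q.
\end{equation}
Together with $\nu\partial_y(v_h)_0=\Sigma_0-q_0$ and Lemma \ref{lem:total}, this proves the last two bounds in \eqref{eq:Lambda}.

To prove the first, let $I$ be the identity matrix of size $d-1$, and set
\[
P=a_+\sigma_{dd}\,I-a_-\sigma_{hh},\qquad\kappa=a_+a_-\ge0.
\]
Inserting \eqref{eq:Dv} in \eqref{eq:sigma}, we obtain
\begin{align}
(\Dt+\gamma)\sigma_{dd}&=-2a_-\,q\cdot g+\Rr,&(\Dt+\gamma)\sigma_{hh}&=a_+(g\otimes q+q\otimes g)+\Rr,\label{eq:normal}\\
(\Dt+\gamma)q&=(\mu I+P)g+\Rr,&(\Dt+\gamma)P&=-\kappa\,\Xi+\Rr,\label{eq:qP}
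\end{align}
where $\Xi=2(q\cdot g)I+g\otimes q+q\otimes g$. On symmetric matrices of size $d-1$, consider the bilinear form
\[
\bb(X,Y)=X:Y-\frac1d\tr X\,\tr Y.
\]
Since $(\tr X)^2\le(d-1)|X|^2$ and $\tr\Xi=2d\,q\cdot g$, we have
\begin{equation}\label{eq:form}
\bb(X,X)\ge\frac{|X|^2}d,\qquad\bb(X,\Xi)=2\,q\cdot Xg.
\end{equation}

\medskip\noindent\textbf{Step 1: a uniform bound for $P$.}
Let $H=\bb(\mu I+P,\mu I+P)+2\kappa|q|^2$. By \eqref{eq:qP} and \eqref{eq:form}, the terms containing $g$ cancel in $\Dt H$, and
\[
\tfrac12\Dt H+\gamma H\le\gamma\,\bb(\mu I+P,\mu I)+\rr\le\frac\gamma2H+C+\rr.
\]
Integration along the flow gives $\sup_{t<\theta}\|P\|_\Li\le C_*$.

\medskip\noindent\textbf{Step 2: an energy estimate.}
Define
\[
(\psi,\pi)=\Bigl(|q|^2+\frac{\bb(P,P)}{2\kappa},\ 0\Bigr)\quad\text{if }\kappa>0,\qquad(\psi,\pi)=\bigl(|q|^2,\ \|P\|_\Li\bigr)\quad\text{if }\kappa=0.
\]
If $\kappa=0$, then $(\Dt+\gamma)P=\Rr$, and \eqref{eq:char} applies to $|P|$. So in both cases $\sup\pi+\int_0^\theta\pi\,dt\le C_*$. In both cases, \eqref{eq:qP} and \eqref{eq:form} also give
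\begin{equation}\label{eq:psi}
\tfrac12\Dt\psi+\gamma\psi\le\mu\,q\cdot g+\pi|q||g|+\psi^{1/2}|\Rr|.
\end{equation}
On the other hand, by \eqref{eq:venergy} and \eqref{eq:Dv},
\[
\frac12\frac d{dt}\|v\|^2+\nu\|g\|^2\le-\langle\sigma,Dv\rangle\le-\langle q,g\rangle+\rr.
\]
We multiply this by $\mu$ and add the integral of \eqref{eq:psi} over $\Omega$. By Young's inequality,
\[
\frac d{dt}\Bigl(\mu\|v\|^2+\int_\Omega\psi\Bigr)+\mu\nu\|g\|^2+2\gamma\int_\Omega\psi\le C\pi^2\int_\Omega\psi+\rr.
\]
Gr\"onwall's inequality yields
\begin{equation}\label{eq:gq}
\int_0^\theta\bigl(\|g\|^2+\|q\|^2\bigr)dt\le C_*.
\end{equation}

\medskip\noindent\textbf{Step 3: the mean total shear stress.}
The modes $k=0$ of \eqref{eq:w} and \eqref{eq:qP} satisfy
\[
\partial_t(v_h)_0=\partial_y\Sigma_0-\partial_y(v_dv_h)_0,\qquad\partial_tq_0+\gamma q_0=\bigl((\mu I+P)g\bigr)_0-\partial_y(v_dq)_0+\Rr.
\]
Since $\|v_d\|_4\le\|v_{\neq}\|_4$, it follows that
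\[
\partial_t\Sigma_0-\nu\partial_y^2\Sigma_0=\bigl((\mu I+P)g\bigr)_0-\gamma q_0+\Rr.
\]
We test this equation with $\Sigma_0$. We use Step 1 and $\|\Sigma_0\|\le C(\|g\|+\|q\|)$ for the first two terms on the right, and $\|\Sigma_0\|\le CK$ for the last. The result is
\[
\frac12\frac d{dt}\|\Sigma_0\|^2+\nu\|\partial_y\Sigma_0\|^2\le C_*\bigl(\|g\|^2+\|q\|^2\bigr)+\rr.
\]
As $\Sigma_0$ depends on one space variable only, \eqref{eq:gq} gives
\begin{equation}\label{eq:Sigma0}
\int_0^\theta\|\Sigma_0\|_\Li^2dt\le C\int_0^\theta\bigl(\|\Sigma_0\|^2+\|\partial_y\Sigma_0\|^2\bigr)dt\le C_*.
\end{equation}

\medskip\noindent\textbf{Step 4: the stress.}
We substitute $\nu g=\Sigma_0+\Sigma_{\neq}-q$ in \eqref{eq:psi} and drop the nonpositive term $-\mu|q|^2/\nu$. By Lemma \ref{lem:total}, the bound $|q|^2\le\psi\le C_K$ and Young's inequality,
\[
\Dt\psi+\gamma\psi\le\frac{2\pi}\nu\,\psi+C_*\|\Sigma_0\|_\Li^2+\rr,
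\]
where $\pi=\pi(t)$ is the function from Step 2. Now \eqref{eq:char} and \eqref{eq:Sigma0} give $\int_0^\theta\|q\|_\Li^2dt\le C_*$. The right sides of \eqref{eq:normal} are bounded by $C(\|q\|_\Li^2+\|\Sigma_0\|_\Li^2)+\rr$, which has integral at most $C_*$. By \eqref{eq:char}, the functions $\|\sigma_{dd}\|_\Li$ and $\|\sigma_{hh}\|_\Li$ are bounded by $C_*$ in both $L^1(0,\theta)$ and $L^\infty(0,\theta)$. This proves the first bound in \eqref{eq:Lambda}.
\end{proof}

\subsection{Bootstrap argument}\label{sec:boot}
\begin{proposition}\label{prop:boot}
There is a constant $K_*\ge M$, depending only on $d,\nu,\gamma,\mu,a$ and $M$, such that for every $K>M$ and every $A\ge A_0(K)$ we have $\sup_{t<\theta}\mathcal E_5(t)\le K_*^2$ on $G_A$.
\end{proposition}

\begin{proof}
For $m\in\{3,5\}$, let $E_m=2\mu\|v\|_m^2+\|\sigma\|_m^2$ and $Y_m=\|Dv\|_m^2+\|\sigma\|_m^2$. The linear coupling terms cancel, so
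\begin{equation}\label{eq:Em}
\frac12E_m'+cY_m\le\sum_{|\alpha|\le m}\Bigl(\langle\partial^\alpha\mathcal Q(\sigma,Dv),\partial^\alpha\sigma\rangle-2\mu\langle\partial^\alpha(v\cdot Dv),\partial^\alpha v\rangle-\langle[\partial^\alpha,U\cdot\nabla]\sigma,\partial^\alpha\sigma\rangle\Bigr).
\end{equation}
Applying \eqref{eq:moser} to $\partial_yv_0$ and $f$, and using \eqref{eq:Lambda}, we get
\begin{equation}\label{eq:v0comm}
\|[\partial^\alpha,v_0\cdot\nabla]f\|\le C\bigl(\Lambda\|f\|_m+\|Dv\|_m\|f\|_\Li\bigr).
\end{equation}
For the stress, \eqref{eq:moser}, \eqref{eq:v0comm} and \eqref{eq:Lambda} give
\[
\|\partial^\alpha\mathcal Q(\sigma,Dv)\|+\|[\partial^\alpha,v_0\cdot\nabla]\sigma\|\le C\Lambda Y_m^{1/2}+\rr.
\]
For the velocity, we write $v\cdot Dv=v_0\cdot\nabla v+v_{\neq}\cdot Dv$. The operator $v_0\cdot\nabla$ is skew-symmetric and annihilates functions of $y$. Hence
\begin{align*}
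|\langle\partial^\alpha(v\cdot Dv),\partial^\alpha v\rangle|&\le\bigl(\|[\partial^\alpha,v_0\cdot\nabla]v_{\neq}\|+\|v_{\neq}\cdot Dv\|_m\bigr)\|v\|_m\\
&\le C\bigl((\Lambda+\rr)\|v_{\neq}\|_m+\|Dv\|_m\|v_{\neq}\|_\Li\bigr)\|v\|_m\le C\Lambda Y_m^{1/2}E_m^{1/2}+\rr.
\end{align*}
The last step uses $\|v_{\neq}\|_m\le\min\{K,\|Dv\|_m\}$ and Lemma \ref{lem:vel}. By \eqref{eq:U} and Young's inequality, \eqref{eq:Em} becomes
\begin{equation}\label{eq:Em2}
E_m'+cY_m\le C\Lambda^2E_m+\rr+2\sum_{|\alpha|\le m}\bigl|\langle[\partial^\alpha,V\cdot\nabla]\sigma,\partial^\alpha\sigma\rangle\bigr|.
\end{equation}

For $m=3$, the last sum is at most $C\|V\|_3\|\sigma\|_3^2$ by \eqref{eq:comm}, so it is negligible by Lemma \ref{lem:vel}. Gr\"onwall's inequality and \eqref{eq:Lambda} give
\begin{equation}\label{eq:H3}
\int_0^\theta\|\sigma\|_3^2\,dt\le C_*.
\end{equation}

For $m=5$, we write $V\cdot\nabla=v_{\neq}\cdot\nabla-v_dB_t\cdot\nabla_x$. The contribution of the second part is negligible by Lemma \ref{lem:res}. For the first part, \eqref{eq:comm} gives
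\[
\|[\partial^\alpha,v_{\neq}\cdot\nabla]\sigma\|\le C\|v_{\neq}\|_3\|\sigma\|_5+C\|v_{\neq}\|_5\|\sigma\|_3\le\rr+CY_5^{1/2}\|\sigma\|_3.
\]
Thus \eqref{eq:Em2} implies
\[
E_5'+cY_5\le C\bigl(\Lambda^2+\|\sigma\|_3^2\bigr)E_5+\rr.
\]
By \eqref{eq:Lambda}, \eqref{eq:H3} and Gr\"onwall's inequality, $\sup_{t<\theta}\mathcal E_5(t)\le C_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Take $K=2K_*$ and $A_0=A_0(K)$. The event $G_A$ defined in Section \ref{sec:nonzero} satisfies \eqref{eq:prob}. Suppose that $\theta<\infty$ at some point of $G_A$. Then $\theta<T_*^A$ and $|W_\theta|<L+\theta$, so $\mathcal E_5(\theta)=K^2$ by \eqref{eq:theta}. Since $\mathcal E_5$ is continuous, this contradicts Proposition \ref{prop:boot}. Hence $\theta=T_*^A=\infty$ on $G_A$.

The passage to the moving frame preserves $L^p$ norms and sends $\nabla u$ to $Dv$. Therefore \eqref{eq:thm1} follows from Proposition \ref{prop:boot} and Lemma \ref{lem:decay}, and \eqref{eq:thm2} follows from Lemmas \ref{lem:vel} and \ref{lem:total} and \eqref{eq:param}.

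If $a=1$, then $a_-=0$, and \eqref{eq:normal} reads $(\Dt+\gamma)\sigma_{dd}=\Rr$. Let $\Phi_t$ be the flow of $U$. Then
\[
\sigma_{dd}(t)\circ\Phi_t=e^{-\gamma t}\sigma_{dd}(0)+\int_0^te^{-\gamma(t-r)}\,\Rr(r)\circ\Phi_r\,dr.
\]
The flow preserves volume and $\|\Rr\|_{L^2\cap\Li}$ is negligible, which proves \eqref{eq:thm3}.

Finally, $\mathbb P(T_*^A<\infty)\le C\exp(-cA^{1/100})$ is summable over the integers $A\ge A_0$. The last assertion follows from the Borel--Cantelli lemma.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Agresti} A. Agresti. On the absence of blow-up in the 3D Navier--Stokes equations with transport noise. arXiv:2607.15140, 2026.
\bibitem{AL} D. Ars\'enio and N. Lerner. An energy method for averaging lemmas. arXiv:2006.16058, 2020.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.
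\bibitem{BH} J. Bedrossian and S. He. Suppression of blow-up in Patlak--Keller--Segel via shear flows. \emph{SIAM J. Math. Anal.}, 49:4722--4766, 2017.
\bibitem{BM} J. Bedrossian and N. Masmoudi. Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 122:195--300, 2015.
\bibitem{CM} J.-Y. Chemin and N. Masmoudi. About lifespan of regular solutions of equations related to viscoelastic fluids. \emph{SIAM J. Math. Anal.}, 33:84--112, 2001.
\bibitem{CK} P. Constantin and M. Kliegl. Note on global regularity for two-dimensional Oldroyd-B fluids with diffusive stress. \emph{Arch. Ration. Mech. Anal.}, 206:725--740, 2012.
\bibitem{CHV} M. Coti Zelati, M. Hairer and D. Villringer. A stochastic RAGE theorem and enhanced dissipation for transport noise. arXiv:2507.11422, 2025.
\bibitem{ER} T. M. Elgindi and F. Rousset. Global regularity for some Oldroyd-B type models. \emph{Comm. Pure Appl. Math.}, 68:2005--2021, 2015.
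\bibitem{FZ} D. Fang and R. Zi. Global solutions to the Oldroyd-B model with a class of large initial data. arXiv:1509.06098, 2015.
\bibitem{FGL} F. Flandoli, L. Galeati and D. Luo. Delayed blow-up by transport noise. \emph{Comm. Partial Differential Equations}, 46:1757--1788, 2021.
\bibitem{FGP} F. Flandoli, M. Gubinelli and E. Priola. Well-posedness of the transport equation by stochastic perturbation. \emph{Invent. Math.}, 180:1--53, 2010.
\bibitem{FL} F. Flandoli and D. Luo. High mode transport noise improves vorticity blow-up control in 3D Navier--Stokes equations. \emph{Probab. Theory Related Fields}, 180:309--363, 2021.
\bibitem{Galeati} L. Galeati. On the convergence of stochastic transport equations to a deterministic parabolic one. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 8:833--868, 2020.
\bibitem{GS1} C. Guillop\'e and J.-C. Saut. Existence results for the flow of viscoelastic fluids with a differential constitutive law. \emph{Nonlinear Anal.}, 15:849--869, 1990.
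\bibitem{GS2} C. Guillop\'e and J.-C. Saut. Global existence and one-dimensional nonlinear stability of shearing motions of viscoelastic fluids of Oldroyd type. \emph{RAIRO Mod\'el. Math. Anal. Num\'er.}, 24:369--401, 1990.
\bibitem{JLT} P.-E. Jabin, H.-Y. Lin and E. Tadmor. Commutator method for averaging lemmas. arXiv:2003.05047, 2020.
\bibitem{KX} A. Kiselev and X. Xu. Suppression of chemotactic explosion by mixing. \emph{Arch. Ration. Mech. Anal.}, 222:1077--1112, 2016.
\bibitem{KT} F. Kong and K. Tawri. Suppression of blow-up in two-dimensional Keller--Segel systems by stochastic Couette flows. arXiv:2609.25551, 2026.
\bibitem{Krylov} N. V. Krylov. On the It\^o--Wentzell formula for distribution-valued processes and related topics. \emph{Probab. Theory Related Fields}, 150:295--319, 2011.
\bibitem{LM} P.-L. Lions and N. Masmoudi. Global solutions for some Oldroyd models of non-Newtonian flows. \emph{Chinese Ann. Math. Ser. B}, 21:131--146, 2000.
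\bibitem{LPS} P.-L. Lions, B. Perthame and P. E. Souganidis. Stochastic averaging lemmas for kinetic equations. arXiv:1204.0317, 2012.
\bibitem{MNP} D. S. Malkus, J. A. Nohel and B. J. Plohr. Analysis of new phenomena in shear flow of non-Newtonian fluids. \emph{SIAM J. Appl. Math.}, 51:899--929, 1991.
\bibitem{MM} U. Manna and D. Mukherjee. Strong solutions of stochastic models for viscoelastic flows of Oldroyd type. arXiv:1706.05052, 2017.
\bibitem{NPT} J. A. Nohel, R. L. Pego and A. E. Tzavaras. Stability of discontinuous steady states in shearing motions of a non-Newtonian fluid. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 115:39--59, 1990.
\bibitem{Oldroyd} J. G. Oldroyd. On the formulation of rheological equations of state. \emph{Proc. Roy. Soc. London Ser. A}, 200:523--541, 1950.
\bibitem{RT} M. Renardy and B. Thomases. A mathematician's perspective on the Oldroyd B model: progress and future challenges. \emph{J. Non-Newton. Fluid Mech.}, 293:104573, 2021.
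\bibitem{Taylor} M. E. Taylor. \emph{Partial Differential Equations III: Nonlinear Equations}. Springer, second edition, 2011.
\bibitem{Veraar} M. Veraar. The stochastic Fubini theorem revisited. \emph{Stochastics}, 84:543--551, 2012.
\bibitem{Zhang} L. Zhang. Vanishing transport noise enhances stability of stratified Couette flow in the 3D Boussinesq system. arXiv:2610.27650, 2026.
\bibitem{ZFZ} R. Zi, D. Fang and T. Zhang. Global solution to the incompressible Oldroyd-B model in the critical $L^p$ framework: the case of the non-small coupling parameter. \emph{Arch. Ration. Mech. Anal.}, 213:651--687, 2014.
\end{thebibliography}

\end{document}
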